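\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{\textbf{H}\hspace{-3pt}}
\theoremstyle{definition}
\newtheorem*{example*}{Example - Bouncy Particle Sampler}

\newcommand{\M}{\mathsf{M}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\rmB}{\mathrm{B}}
\newcommand{\rmC}{\mathrm{C}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert_{\infty}}
\newcommand{\tv}[1]{\Vert #1\Vert_{\mathrm{TV}}}
\newcommand{\Href}[1]{\textbf{H}\ref{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
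\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[PDMP and their cores]{Piecewise Deterministic Markov Processes
and their cores: a short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Durmus, Guillin and Monmarch\'e proved that a non-explosive Piecewise
Deterministic Markov Process (PDMP) which is smoothly and compactly
approximable is Feller, and that compactly supported $\rmC^1$ functions form
a core for its generator. Their proof combines a coupling with gradient
estimates for the approximating semigroups. We give a short proof by duality,
which needs neither and works under weaker assumptions. The same argument
shows that, for a $\rmC^1$ flow, their criterion for the invariance of a
probability measure holds without approximability.
\end{abstract}

\maketitle

\section{Introduction}

A Piecewise Deterministic Markov Process (PDMP) follows a flow $\varphi$ and,
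at rate $\lambda$, jumps according to a kernel $Q$ \cite{Davis}. On test
functions, its generator is
\[
  \A f = Df + \lambda\,(Qf-f)\;,
\]
where $D$ is the derivative along the flow. In applications, notably to Monte
Carlo methods, one would like to read properties of the process from
computations on $\rmC^1_c$ functions only. This is legitimate when these
functions form a core for the generator. Since a PDMP has no smoothing effect,
and since the usual jump rates are neither bounded nor differentiable, the
core property is not obvious.

Durmus, Guillin and Monmarch\'e \cite[Theorem 21]{DGM} established it, along
with the Feller property, for the processes which they call smoothly and
compactly approximable. Their proof has three parts. The approximating
semigroups are shown to preserve $\rmC^1$ functions, by differentiating their
expansion in the number of jumps \cite[Section 8]{DGM}. They are compared with
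the original semigroup by a coupling, which relies on a second construction of
the process and on a superposition theorem \cite[Sections 3--6]{DGM}. An
approximation result for cores then concludes \cite[Appendix A]{DGM}.
Holderrieth \cite{Holderrieth} treats a different class of processes, on
$\R^d$, with a Lipschitz vector field and jumps given by random $1$-Lipschitz
maps. His argument also rests on a gradient bound for the semigroup. The
recent survey \cite{Bierkens} refers to these two works for the cores of the
standard samplers, and approximating semigroups are used again in
\cite[Section 3]{MN}.

The purpose of this note is to show that no regularity of any semigroup has to
be established beforehand. By the Hille--Yosida theorem, both conclusions
follow if, for large $\alpha$, the only finite signed measure $\nu$ with
$\nu(\A f)=\alpha\nu(f)$ for all $f\in\rmC^1_c$ is zero. The main observation
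is that such an identity extends automatically to compactly supported
\emph{measurable} functions with a bounded derivative along the flow. We may
therefore test it on $\int_0^1\rme^{-\alpha t}\tilde P_tf\,\rmd t$, where
$(\tilde P_t)_{t\geq0}$ is any one of the approximating semigroups, and this
gives $\nu=0$ at once.

Several ingredients are borrowed. The comparison with a process of finite
propagation speed comes from \cite{DGM}. The first-jump description of the
resolvent is classical \cite[Section 32]{Davis}, and is reproved here. Duality
and truncated Laplace transforms are standard tools for range conditions; see
\cite{Eberle} and \cite[Chapter 1]{EK} respectively. Passing from smooth to
measurable test functions is in the spirit of the bounded pointwise closures
of \cite[Chapter 4]{EK} and \cite{KK}, and part of a jump mechanism is treated
as a bounded perturbation in \cite{Holderrieth}. The contribution of this note
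is the extension step, Lemma~\ref{lem:extension}, and its use in place of the
regularity theory.

The note is organized as follows. Section~\ref{sec:framework} recalls the
setting. Section~\ref{sec:generator} contains the two lemmas on which
everything rests. The core theorem is proved in Section~\ref{sec:core}. In
Section~\ref{sec:invariant}, which is not needed for that proof, the same
lemmas remove the approximability assumption from the invariance criterion
\cite[Corollary 22]{DGM}. As in \cite{DGM}, the Bouncy Particle Sampler (BPS)
serves as an illustration.

\subsection*{Notation and conventions}
Throughout, $\M$ is a smooth Riemannian submanifold of $\R^N$, closed as a
subset, with distance $\dist$. In particular, closed bounded subsets of $\M$
are compact. We write $\rmB(\M)$ for the bounded Borel functions, with the
uniform norm $\norm{\cdot}$, and $\rmC_0(\M)$ for the continuous functions
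vanishing at infinity. The subscript $c$, as in $\rmB_c(\M)$, $\rmC_c(\M)$ or
$\rmC^1_c(\M)$, indicates functions which vanish outside a compact set. For a
finite signed measure $\nu$, we set $\nu(f)=\int f\,\rmd\nu$ and
\[
  \tv{\nu}=|\nu|(\M)=\sup\{|\nu(f)| : f\in\rmC^1_c(\M),\ \norm{f}\leq1\}\;.
\]
Statements of \cite{DGM} are numbered as in the arXiv version.

\section{Piecewise Deterministic Markov Processes}
\label{sec:framework}

We consider homogeneous characteristics $(\varphi,\lambda,Q)$, where
\begin{itemize}
\item $(t,x)\mapsto\varphi_t(x)$ is a $\rmC^1$ map from $\R_+\times\M$ to
$\M$, each $\varphi_t$ is a diffeomorphism, $\varphi_0=\mathrm{Id}$ and
$\varphi_{t+s}=\varphi_t\circ\varphi_s$;
\item $\lambda:\M\to\R_+$ is measurable and locally bounded;
\item $Q$ is a Markov kernel on $\M$.
\end{itemize}
The joint regularity of $\varphi$ is among the hypotheses of
\cite[Theorem 21]{DGM}, through condition \textbf{A}3(iii) there, so nothing
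is lost by assuming it from the start.

Under $\mathbb P_x$, the process $(X_t)_{t\geq0}$ equals $\varphi_t(x)$ before
a time $S_1$ such that
\[
  \mathbb P_x(S_1>t)=\rme^{-\Lambda_t(x)}\;,\qquad
  \Lambda_t(x)=\int_0^t\lambda(\varphi_s(x))\,\rmd s\;.
\]
If $S_1<\infty$, then $X_{S_1}$ is drawn from $Q(\varphi_{S_1}(x),\cdot)$ and
the construction starts afresh from this point, giving jump times
$S_2,S_3,\dots$ The characteristics are non-explosive if $S_n\to\infty$ almost
surely for every $x$. In that case $X$ is a right-continuous Markov process
\cite[Theorem 7.3.1]{Jacobsen}. Its semigroup and resolvent are
\[
  P_th(x)=\E_x[h(X_t)]\;,\qquad
  R_\alpha h(x)=\int_0^\infty\rme^{-\alpha t}P_th(x)\,\rmd t\;,
  \qquad h\in\rmB(\M)\;,\ \alpha>0\;.
\]
The semigroup is Feller if it restricts to a strongly continuous semigroup on
$\rmC_0(\M)$. A subspace of the domain of the generator of this restriction is
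a core if the generator is the closure of its restriction to the subspace.

\begin{example*}
Here $\M=\R^d\times\V$, where $\V\subset\R^d$ is a closed submanifold
preserved by the orthogonal group, and $\varphi_t(x,y)=(x+ty,y)$. Let
$U\in\rmC^1(\R^d)$. At rate $\langle y,\nabla U(x)\rangle_+$, the velocity $y$
is replaced by its reflection $\mathrm R(x,y)$ in the hyperplane
$\nabla U(x)^\perp$. At a constant rate $\lambda_{\mathrm c}>0$, it is redrawn
from a law $\mu_{\mathrm v}$ on $\V$. Jumps do not change $x$.
\end{example*}

\section{Generator and resolvent}
\label{sec:generator}

For $u\in\rmB(\M)$ and bounded $f\in\rmC^1(\M)$, set
\[
  Ju=\lambda\,(Qu-u)\;,\qquad
  Df(x)=\partial_t f(\varphi_t(x))\big|_{t=0}\;,\qquad
  \A f=Df+Jf\;.
\]
Note that $Df\in\rmC_c(\M)$ if $f\in\rmC^1_c(\M)$. A measurable and locally
bounded function $g$ is called a \emph{flow derivative} of $u\in\rmB(\M)$ if
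\[
  u(\varphi_t(x))=u(x)+\int_0^tg(\varphi_s(x))\,\rmd s
  \qquad\text{for all $t\geq0$ and $x\in\M$}\;.
\]
Thus $Df$ is a flow derivative of $f$, but a function with a flow derivative
need not be continuous. The first lemma says that $R_\alpha h$ is the only
bounded solution of $\alpha u-\A u=h$, when the equation is read along the
flow.

\begin{lemma}\label{lem:resolvent}
Let $(\varphi,\lambda,Q)$ be non-explosive, $\alpha>0$ and $u,h\in\rmB(\M)$.
Then $u=R_\alpha h$ if and only if $\alpha u-Ju-h$ is a flow derivative of
$u$.
\end{lemma}

\begin{proof}
Set $w_t(x)=\rme^{-\alpha t-\Lambda_t(x)}$ and $F=h+\lambda Qu$. Consider the
equation, for all $x\in\M$,
\begin{equation}\label{eq:first-jump}
  u(x)=\E_x\Big[\int_0^{S_1}\rme^{-\alpha t}h(X_t)\,\rmd t
       +\rme^{-\alpha S_1}u(X_{S_1})\Big]
      =\int_0^\infty w_t(x)F(\varphi_t(x))\,\rmd t\;,
\end{equation}
where $\rme^{-\alpha S_1}u(X_{S_1})=0$ if $S_1=\infty$, and the second
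equality just expresses the law of $(S_1,X_{S_1})$. Since the process starts
afresh at $S_1$, the function $R_\alpha h$ solves \eqref{eq:first-jump}. By
iteration, any bounded solution satisfies the first equality with $S_n$ in
place of $S_1$, so it equals $R_\alpha h$ because $S_n\to\infty$.

Next, as $w_{t+s}(x)=w_t(x)w_s(\varphi_t(x))$ and $w_t(x)\to0$ when
$t\to\infty$, \eqref{eq:first-jump} is equivalent to
\[
  w_t(x)u(\varphi_t(x))=u(x)-\int_0^tw_s(x)F(\varphi_s(x))\,\rmd s
  \qquad\text{for all $t\geq0$ and $x\in\M$}\;.
\]
By the product rule for absolutely continuous functions of $t$, this holds if
and only if $(\alpha+\lambda)u-F=\alpha u-Ju-h$ is a flow derivative of $u$.
\end{proof}

The second lemma allows us to use such functions as test functions.

\begin{lemma}\label{lem:extension}
Let $\alpha\geq0$ and let $\nu$ be a finite signed measure such that, for all
$f\in\rmC^1_c(\M)$, $\A f$ is $|\nu|$-integrable and $\nu(\A f)=\alpha\nu(f)$.
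If $u\in\rmB_c(\M)$ has a flow derivative $g\in\rmB_c(\M)$, then
\[
  \nu(g+Ju)=\alpha\nu(u)\;.
\]
\end{lemma}

\begin{proof}
Let $G$ be the Markov kernel
$Gh=\int_0^\infty\rme^{-t}\,h\circ\varphi_t\,\rmd t$. Integration by parts in
$t$ gives
\begin{equation}\label{eq:G}
  G(u-g)=u\;,\qquad\text{and}\qquad GDh=Gh-h\quad\text{for $h\in\rmC^1_c(\M)$}\;.
\end{equation}
Fix a non-negative $\theta\in\rmC^1_c(\M)$ equal to $1$ on a neighbourhood of
the supports of $u$ and $g$. The function
$\lambda Q\theta=\A\theta-D\theta+\lambda\theta$ is $|\nu|$-integrable, so
\[
  m(v)=\nu\big[(D\theta-\alpha\theta)v+J(\theta v)\big]\;,\qquad v\in\rmB(\M)\;,
\]
defines a finite signed measure $m$. For $h\in\rmC^1_c(\M)$ and $t\geq0$, the
assumption applied to $f=\theta\cdot(h\circ\varphi_t)\in\rmC^1_c(\M)$ reads
$\nu[\theta\cdot(Dh)\circ\varphi_t]+m(h\circ\varphi_t)=0$. Integrating against
$\rme^{-t}\rmd t$ and using \eqref{eq:G}, we get
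\begin{equation}\label{eq:no-derivative}
  \nu\big[\theta\,(Gh-h)\big]+m(Gh)=0\;.
\end{equation}
No derivative of $h$ is left: the left-hand side is the integral of $h$
against a finite signed measure. This measure vanishes on $\rmC^1_c(\M)$, so
it is zero, and \eqref{eq:no-derivative} holds for all $h\in\rmB(\M)$. For
$h=u-g$ it becomes $\nu(\theta g)+m(u)=0$. This is the claim, since
$\theta g=g$, $\theta u=u$ and $uD\theta=0$.
\end{proof}

\section{Feller property and core}
\label{sec:core}

We begin with the hypothesis of the theorem, taken from
\cite[Definition 20]{DGM}.

\begin{definition}\label{def:approx}
The semigroup with characteristics $(\varphi,\lambda,Q)$ is smoothly and
compactly approximable if, for each $\eps>0$, there are non-explosive
characteristics $(\varphi,\lambda^\eps,Q^\eps)$, with semigroup
$(P^\eps_t)_{t\geq0}$, such that:
\begin{enumerate}[label=(\roman*)]
\item\label{it:close} for all $x\in\M$ and all Borel sets $\mathsf A$,
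\[
  (\lambda^\eps(x)\wedge\lambda(x))\,|Q^\eps(x,\mathsf A)-Q(x,\mathsf A)|
  +|\lambda^\eps(x)-\lambda(x)|\leq\eps\;;
\]
\item\label{it:speed} for each $T\geq0$ there is $r\geq0$ such that, for all
$x\in\M$ and $t\leq T$, $P^\eps_t(x,\cdot)$ is supported in the closed ball of
centre $x$ and radius $r$;
\item\label{it:smooth} $\lambda^\eps\in\rmC^1(\M)$, and
$\lambda^\eps Q^\eps f\in\rmC^1(\M)$ for all $f\in\rmC^1(\M)$;
\item\label{it:unused} the remaining requirements of
\cite[\textbf{A}3]{DGM} hold, namely compact compatibility of $\varphi$ and
$Q^\eps$, and local bounds on the gradients of $\lambda^\eps Q^\eps f$ and
$\varphi_t$.
\end{enumerate}
\end{definition}

Condition \ref{it:unused} will not be used, so we do not spell it out. In
fact, approximability enters only through the following two properties.

\begin{assumption}\label{ass:C0}
For all $f\in\rmC^1_c(\M)$, $Jf\in\rmC_0(\M)$.
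\end{assumption}

\begin{assumption}\label{ass:comparison}
There are non-explosive characteristics $(\varphi,\tilde\lambda,\tilde Q)$,
with jump operator $\tilde J$ and semigroup $(\tilde P_t)_{t\geq0}$, and a
constant $c\geq0$, such that:
\begin{enumerate}[label=(\alph*)]
\item\label{it:bounded} $\norm{Ju-\tilde Ju}\leq c\norm{u}$ for all
$u\in\rmB(\M)$;
\item\label{it:compact} for each $u\in\rmB_c(\M)$, the functions $\tilde Ju$
and $\tilde P_tu$, $t\in[0,1]$, vanish outside a common compact set.
\end{enumerate}
\end{assumption}

In \Href{ass:comparison}, $\tilde\lambda$ and $\tilde Q$ are merely measurable
and $c$ need not be small. The next statement contains
\cite[Theorem 21]{DGM}.

\begin{theorem}\label{thm:core}
Let $(P_t)_{t\geq0}$ be the semigroup of a non-explosive PDMP. Assume that it
is smoothly and compactly approximable or, more generally, that \Href{ass:C0}
and \Href{ass:comparison} hold. Then $(P_t)_{t\geq0}$ is Feller, and
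$\rmC^1_c(\M)$ is a core for its generator on $\rmC_0(\M)$, which coincides
with $\A$ on this core.
\end{theorem}

We first justify the words ``more generally''.

\begin{lemma}\label{lem:approx}
Smooth and compact approximability implies \Href{ass:C0} and
\Href{ass:comparison}.
\end{lemma}

\begin{proof}
Fix $\eps>0$ and set $J^\eps u=\lambda^\eps(Q^\eps u-u)$. At points where
$\lambda\geq\lambda^\eps$, write
$Ju-J^\eps u=\lambda^\eps(Qu-Q^\eps u)+(\lambda-\lambda^\eps)(Qu-u)$, and
exchange the roles of the two mechanisms elsewhere. Then \ref{it:close} gives
\begin{equation}\label{eq:J-close}
  \norm{Ju-J^\eps u}\leq2\eps\norm{u}\;,\qquad u\in\rmB(\M)\;.
\end{equation}
Let $u\in\rmB_c(\M)$, choose $f\in\rmC^1_c(\M)$ with $f\geq|u|$, and let $r$
be given by \ref{it:speed} for $T=1$. Let $x$ be outside the compact set
$\{\dist(\cdot,\supp f)\leq r\}$. Then
$|P^\eps_tu(x)|\leq P^\eps_tf(x)=0$ for $t\leq1$. By right-continuity, the
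approximating process $X^\eps$ started at $x$ almost surely satisfies
$f(X^\eps_t)=0$ for all $t<1$. Looking at its first jump, we get
\[
  0=\E_x\big[f(X^\eps_{S^\eps_1})\,;\,S^\eps_1<1\big]
   =\int_0^1\rme^{-\Lambda^\eps_t(x)}(\lambda^\eps Q^\eps f)(\varphi_t(x))\,\rmd t\;.
\]
The integrand is non-negative, and continuous by \ref{it:smooth}, so it
vanishes at $t=0$. Since $|u|\leq f$ and $u(x)=0$, this gives $J^\eps u(x)=0$.
Hence \Href{ass:comparison} holds with $(\varphi,\lambda^\eps,Q^\eps)$ and
$c=2\eps$. Finally, if $u\in\rmC^1_c(\M)$, then $J^\eps u\in\rmC_c(\M)$ by the
above and \ref{it:smooth}, and \Href{ass:C0} follows by letting $\eps\to0$ in
\eqref{eq:J-close}.
\end{proof}

We use the Hille--Yosida theorem in the following form
\cite[Chapter 1, Theorem 2.12 and Proposition 2.1]{EK}. Let $L$ be a densely
defined operator on a Banach space, with
$\Vert\alpha f-Lf\Vert\geq\alpha\Vert f\Vert$ for all $\alpha>0$ and all $f$
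in its domain. If $\alpha-L$ has dense range for some $\alpha>0$, then $L$ has
a closure $\bar L$ which generates a strongly continuous contraction semigroup
$(T_t)_{t\geq0}$, and
$(\alpha-\bar L)^{-1}=\int_0^\infty\rme^{-\alpha t}T_t\,\rmd t$ for all
$\alpha>0$.

\begin{proof}[Proof of Theorem~\ref{thm:core}]
By Lemma~\ref{lem:approx}, we may assume \Href{ass:C0} and
\Href{ass:comparison}. By \Href{ass:C0}, $\A$ with domain $\rmC^1_c(\M)$ is a
densely defined operator on $\rmC_0(\M)$.

\smallskip
(1) \emph{For $\alpha\geq1+2c$, the range of $\alpha-\A$ is dense.} By the
Hahn--Banach and Riesz theorems, it suffices to show that a finite signed
measure $\nu$ which vanishes on this range is zero. Let $f\in\rmC^1_c(\M)$
with $\norm{f}\leq1$, and set
\[
  u=\int_0^1\rme^{-\alpha t}\tilde P_tf\,\rmd t\;,\qquad
  h=f-\rme^{-\alpha}\tilde P_1f\;,\qquad
  g=\alpha u-\tilde Ju-h\;.
\]
These functions belong to $\rmB_c(\M)$, by
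\Href{ass:comparison}\ref{it:compact} applied to $f$ and then to $u$. The
semigroup property gives $u=\int_0^\infty\rme^{-\alpha t}\tilde P_th\,\rmd t$,
so $g$ is a flow derivative of $u$ by Lemma~\ref{lem:resolvent} applied to
$(\varphi,\tilde\lambda,\tilde Q)$. Lemma~\ref{lem:extension} yields
$\nu(g+Ju)=\alpha\nu(u)$, that is,
\[
  \nu(f)=\rme^{-\alpha}\nu(\tilde P_1f)+\nu(Ju-\tilde Ju)\;.
\]
Using \Href{ass:comparison}\ref{it:bounded} and $\norm{u}\leq1/\alpha$, and
taking the supremum over $f$, we obtain
$\tv{\nu}\leq(\rme^{-\alpha}+c/\alpha)\tv{\nu}$. As
$\rme^{-\alpha}+c/\alpha\leq\rme^{-1}+1/2<1$, this forces $\nu=0$.

\smallskip
(2) \emph{Conclusion.} By Lemma~\ref{lem:resolvent} applied to
$(\varphi,\lambda,Q)$,
\begin{equation}\label{eq:left-inverse}
  R_\alpha(\alpha f-\A f)=f\qquad\text{for all $f\in\rmC^1_c(\M)$ and $\alpha>0$}\;,
\end{equation}
and in particular $\alpha\norm{f}\leq\norm{\alpha f-\A f}$. By the
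Hille--Yosida theorem, the closure $\bar\A$ of $(\A,\rmC^1_c(\M))$ generates a
strongly continuous contraction semigroup $(T_t)_{t\geq0}$ on $\rmC_0(\M)$.
By \eqref{eq:left-inverse}, the bounded operators $(\alpha-\bar\A)^{-1}$ and
$R_\alpha$ agree on the range of $\alpha-\A$, hence on all of $\rmC_0(\M)$ if
$\alpha\geq1+2c$. So, for $h\in\rmC_0(\M)$ and $x\in\M$, the bounded
right-continuous functions $t\mapsto T_th(x)$ and $t\mapsto P_th(x)$ have the
same Laplace transform on a half-line, and are therefore equal. Thus
$(P_t)_{t\geq0}$ is Feller with generator $\bar\A$.
\end{proof}

\begin{example*}
Let $\V$ be compact. The position moves at bounded speed and does not jump, so
the jump rate is bounded on bounded time intervals. Hence the process is
non-explosive, and it satisfies \Href{ass:comparison} with itself as
comparison process and $c=0$. The bounce rate is continuous, and $\mathrm R$
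is continuous wherever this rate is positive, so \Href{ass:C0} holds too.
Theorem~\ref{thm:core} thus applies for every $U\in\rmC^1(\R^d)$, and no
smoothing of the rate is needed. The smoothing in
\cite[Proposition 23]{DGM} requires $U\in\rmC^2(\R^d)$.
\end{example*}

\section{Invariant distributions}
\label{sec:invariant}

In \cite[Corollary 22]{DGM}, the core theorem is used to show that invariance
of a probability measure can be checked on $\rmC^1_c(\M)$. The lemmas of
Section~\ref{sec:generator} give this directly, even when the semigroup is not
Feller. Other ways to avoid cores include Echeverr\'ia's theorem and its
extensions, which go through a martingale problem
\cite[Chapter 4, Section 9]{EK}, \cite{BK}, and working on the domain of the
generator itself, as in \cite{CPWF}.

\begin{theorem}\label{thm:invariant}
Let $(\varphi,\lambda,Q)$ be non-explosive and let $\mu$ be a probability
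measure with $\mu(\lambda)<\infty$. If $\mu(\A f)=0$ for all
$f\in\rmC^1_c(\M)$, then $\mu P_t=\mu$ for all $t\geq0$.
\end{theorem}

\begin{proof}
Let $\chi_n$ be the indicator function of $\K_n=\{x\in\M:\Vert x\Vert\leq n\}$.
The function $\theta_n=\int_0^1\chi_n\circ\varphi_s\,\rmd s$ has the flow
derivative $\eta_n=\chi_n\circ\varphi_1-\chi_n$. Both are bounded by $1$ and
vanish outside the compact set
$\varphi_1^{-1}(\bigcup_{s\in[0,1]}\varphi_s(\K_n))$. Moreover $\theta_n\to1$
and $\eta_n\to0$ pointwise.

Let $h\in\rmC_0(\M)$, $\alpha>0$, $u=R_\alpha h$ and $g=\alpha u-Ju-h$. By
Lemma~\ref{lem:resolvent} and the product rule, $\theta_nu$ has the flow
derivative $\theta_ng+\eta_nu\in\rmB_c(\M)$. Lemma~\ref{lem:extension},
applied to $\mu$ with parameter $0$, gives
\[
  \mu\big[\theta_ng+\eta_nu+J(\theta_nu)\big]=0\;.
\]
The integrand is bounded by a fixed multiple of $1+\lambda$ and converges
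pointwise to $g+Ju=\alpha u-h$. Hence $\mu(R_\alpha h)=\mu(h)/\alpha$ for all
$\alpha>0$. Since $t\mapsto\mu(P_th)$ is bounded and right-continuous,
uniqueness of Laplace transforms gives $\mu(P_th)=\mu(h)$ for all $t\geq0$.
\end{proof}

\begin{example*}
Now $\V$ may be unbounded; the process is still non-explosive
\cite[Proposition 10]{DGM}. Assume that $\mu_{\mathrm v}$ is invariant under
the orthogonal group and has a first moment, and that
$(1+\Vert\nabla U\Vert)\rme^{-U}$ is integrable. The probability measure
$\mu\propto\rme^{-U(x)}\rmd x\,\mu_{\mathrm v}(\rmd y)$ then satisfies
$\mu(\lambda)<\infty$. Let $f\in\rmC^1_c(\M)$. Integration by parts in $x$
gives $\mu(Df)=\int\langle y,\nabla U(x)\rangle f\,\rmd\mu$. The change of
variables $y\mapsto\mathrm R(x,y)$ shows that the bounces contribute the
opposite amount to $\mu(\A f)$, and the refreshments contribute zero. By
Theorem~\ref{thm:invariant}, $\mu$ is invariant. This recovers
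\cite[Corollary 24]{DGM} without truncating the velocities.
\end{example*}

\end{document}
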